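# Superposing Ramsey classes with algebraic closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky proved that the free superposition of two relational strong amalgamation classes with the Ramsey property is Ramsey. We extend this theorem to classes with functions, and hence with non-trivial algebraic closure. Apart from compatibility of cardinalities, the only extra hypothesis is a weak form of closure under products. It is automatic for relational classes, and it holds for vector spaces, Boolean algebras and semilattices. We also bound the Ramsey degrees of the superposition and identify its universal minimal flow. Two counterexamples show that the extra hypothesis cannot be omitted, even for one factor.

## 1. Introduction

Languages are countable and may contain relation, function and constant symbols. The empty structure is allowed when there are no constants.

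A *Fraïssé class* is a class of finite structures that is closed under isomorphism and substructures, has countably many isomorphism types and arbitrarily large members, and has joint embedding and amalgamation. It is a *strong amalgamation class* if amalgams can be chosen so that the two sides meet only in the base.

The *Ramsey degree* $t_{\mathcal K}(A)$ is the least $t$ (or $\infty$) with the following property. For all $B\in\mathcal K$ and $r\ge1$ there is $C\in\mathcal K$ such that every $r$-colouring of $\operatorname{Emb}(A,C)$ takes at most $t$ values on $b\circ\operatorname{Emb}(A,B)$ for some $b\in\operatorname{Emb}(B,C)$. The class is *Ramsey* if all degrees are $1$.

Let $\mathcal K_1,\dots,\mathcal K_n$ be classes in pairwise disjoint languages $L_1,\dots,L_n$. Their *free superposition* $\mathcal K_1\wedge\dots\wedge\mathcal K_n$ consists of the finite $\bigcup_i L_i$-structures $A$ whose $L_i$-reduct $A|_i$ lies in $\mathcal K_i$ for every $i$.

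### Previous results

Bodirsky [1] proved that $\mathcal K_1\wedge\mathcal K_2$ is Ramsey if $\mathcal K_1,\mathcal K_2$ are *relational* strong amalgamation Ramsey classes with $\omega$-categorical limits. Special cases are due independently to Sokić [18]. Later proofs appear in [2] and in Hadek [8, §5.3], again for relational classes. For relational classes, strong amalgamation says that algebraic closure in the limit is trivial. So these theorems exclude vector spaces and Boolean algebras.

In the presence of functions, there are three related lines of work.

* Mašulović [12] proves a product Ramsey theorem with degrees for arbitrary languages, where the factors have separate universes. He also gives categorical transfer criteria, which require suitable diagrams to have cocones.
* Hubička and Nešetřil [10] prove the Ramsey property for many classes with functions, and also consider superpositions. Their method rests on a local finiteness condition, and does not take the Ramsey property of the factors as a black box. For example, it is not known to yield the Ramsey property of ordered Boolean algebras; see [9].
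* Prömel [15] and Frankl, Graham and Rödl [5] prove induced Ramsey theorems for cubes and for vector spaces; see also [6]. These add relations to one particular algebraic structure.

### New results

**Definition.** A class $\mathcal K$ is *diagonal* if for all $C,C'\in\mathcal K$ there are $E\in\mathcal K$ and an injection $\iota:C\times C'\to E$ with the following property: for all $D\in\mathcal K$ and all embeddings $e:D\to C$ and $e':D\to C'$, the map $d\mapsto\iota(e(d),e'(d))$ is an embedding $D\to E$.

Classes $\mathcal K_1,\dots,\mathcal K_n$ are *commensurable* if any $C_1\in\mathcal K_1,\dots,C_n\in\mathcal K_n$ have extensions, in their respective classes, of one common cardinality. This only ensures that the structures fit on one set. It is automatic for Fraïssé classes of which all but one are relational.

**Theorem A.** *Let $\mathcal K_1,\dots,\mathcal K_n$ be commensurable diagonal strong amalgamation classes in disjoint languages, and let $\mathcal K=\mathcal K_1\wedge\dots\wedge\mathcal K_n$. Then*
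$$t_{\mathcal K}(A)\le\prod_{i=1}^n t_{\mathcal K_i}(A|_i)\qquad\text{for all }A\in\mathcal K .$$
*In particular, if every $\mathcal K_i$ is Ramsey, then so is $\mathcal K$.*

Every relational strong amalgamation class is diagonal (Proposition 2.1). Thus Theorem A contains the relational theorem, with no assumption of $\omega$-categoricity. It also allows algebraic closure in all factors at once. Consider the following Ramsey Fraïssé classes:

* $\mathcal V_q$, the vector spaces $\mathbb F_q^m$ ordered lexicographically, with $0$ least in $\mathbb F_q$ [11, §6];
* $\mathcal{BA}$, the Boolean algebras $\{0,1\}^m$ with $m\ge1$, ordered lexicographically [11, §6];
* $\mathcal S$, the finite semilattices with a linear extension [19].

**Corollary.** *Fix a prime $p$. Take finitely many classes, with repetitions allowed, from the following: relational strong amalgamation Ramsey classes, $\mathcal S$, the classes $\mathcal V_q$ with $q$ a power of $p$, and $\mathcal{BA}$ if $p=2$. Their free superposition is Ramsey.*

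For example, finite sets carrying two unrelated ordered Boolean algebra structures from $\mathcal{BA}$ form a Ramsey class.

For the next theorem, keep the hypotheses of Theorem A and fix $Z\in\mathcal K$ generated by the empty set. (If there are no constants, then $Z=\emptyset$.) We show in Section 5 that the members of $\mathcal K$ with least substructure isomorphic to $Z$ form a Fraïssé class, and that the reducts $M_i$ of its limit $M$ are the limits of the $\mathcal K_i$. The group $G=\operatorname{Aut}(M)$ embeds diagonally in
$$H=\prod_{i=1}^n\operatorname{Aut}(M_i)_{(Z)},$$
where the subscript denotes the pointwise stabiliser. Write $\mathsf M(H)$ for the universal minimal flow of $H$.

**Theorem B.** *For every $G$-flow $X$ there is a continuous $G$-equivariant map $\mathsf M(H)\to X$. Hence every minimal $G$-subflow of $\mathsf M(H)$ is the universal minimal flow of $G$. If every $\operatorname{Aut}(M_i)$ is amenable, then so is $G$.*

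Theorem B does not assume that Ramsey degrees are finite. Finally, we show that Bodirsky's theorem becomes false if one simply allows function symbols. Let $\mathcal{LO}$ be the class of finite linear orders.

**Theorem C.** *There are strong amalgamation Ramsey classes $\mathcal H,\mathcal T,\mathcal P$ in finite languages with the following properties.*

1. *$\mathcal H\wedge\mathcal{LO}$ has a member of infinite Ramsey degree.*
2. *$\mathcal T$ and $\mathcal P$ are commensurable and have $\omega$-categorical limits, $\mathcal P$ is diagonal, and $\mathcal T\wedge\mathcal P$ has a one-element member of infinite Ramsey degree.*

### Method

The relational proofs make a product $C_1\times C_2$ of Ramsey witnesses into a member of the superposition. With functions this fails, since two copies of $B$ in the product may share $x$ and $y$ but disagree about $x+y$.

We use the product only as the base of a Nešetřil–Rödl partite construction [14]. Fibre powers are used as in [5, 6], and one partite construction is nested inside another as in [10, 16]. The new step is Lemma 3.4. It uses homogeneity to show that a single configuration of copies of $B$ can be realised without identifications in each of the classes.

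## 2. Diagonal classes

We use a standard consequence of Neumann's separation lemma. A Fraïssé class with limit $M$ has strong amalgamation if and only if

> $(\dagger)$ for every finite substructure $A\le M$, every $b\in M\setminus A$ has an infinite orbit under $\operatorname{Aut}(M)_{(A)}$.

To verify $(\dagger)$, it suffices to find arbitrarily many embeddings of $\langle A,b\rangle$ into a member of the class that agree on $A$ and differ at $b$.

**Proposition 2.1.** *A strong amalgamation class whose function symbols have arity at most one is diagonal.*

*Proof.* Let $C,C'\le M$ be finite, and give $C\times C'$ the coordinatewise operations. Call the image of a map $(e,e')$ as in the definition a *diagonal*, and give it the structure of $D$. Let $\Delta$ be the union of all diagonals.

Consider maps $\rho:\Delta\to M$ that embed every diagonal. The first projection is one. Choose such a $\rho$ with largest image, and suppose that $\rho(u)=\rho(v)$ with $u\ne v$. The subalgebra $\langle v\rangle$ lies in a diagonal, so $u\notin\langle v\rangle$. In particular $u\notin\langle\emptyset\rangle$, and so $\rho(u)\notin\langle\emptyset\rangle$. Put
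$$U=\{w\in\Delta:u\in\langle w\rangle\},\qquad S=\{m\in\rho(\Delta):\rho(u)\notin\langle m\rangle\}.$$
All functions are at most unary, so $S\le\rho(\Delta)$ are substructures of $M$. By strong amalgamation, some $h\in\operatorname{Aut}(M)_{(S)}$ satisfies $h\rho(\Delta)\cap\rho(\Delta)=S$.

Define $\rho'=h\rho$ on $U$ and $\rho'=\rho$ elsewhere. A diagonal that avoids $u$ avoids $U$, so on it $\rho'=\rho$. On a diagonal containing $u$, the points outside $U$ are mapped by $\rho$ into $S$, so on it $\rho'=h\rho$. Thus $\rho'$ embeds every diagonal.

Since $\rho(U)\cap S=\emptyset$, the set $\rho'(U)$ is disjoint from $\rho(\Delta)$. Hence $\rho'$ separates every pair that $\rho$ separates, and it also separates $u$ from $v$. This contradicts the choice of $\rho$.

So $\rho$ is injective. Extend it to an injection $\iota:C\times C'\to M$, and let $E$ be generated by the image. ∎

**Proposition 2.2.** *$\mathcal V_q$, $\mathcal{BA}$ and $\mathcal S$ are diagonal strong amalgamation classes.*

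*Proof.* Each class is closed under lexicographically ordered direct products. So it is diagonal, with $E=C\times C'$ and $\iota$ the identity.

Let $A\le B$ and $b\in B\setminus A$. There are a member $F$ of the class and algebra homomorphisms $u,v:B\to F$, not necessarily order-preserving, that agree on $A$ and differ at $b$:

* For vector spaces, take $0$ and a functional that vanishes on $A$ but not at $b$.
* For Boolean algebras, evaluate at two atoms of $B$ below the same atom of $A$, exactly one of which is below $b$.
* For semilattices, take the indicator functions of $\{x:x\ge b\}$ and $\{x:x\ge a\ge b\text{ for some }a\in A\}$, where $\ge$ is the semilattice order.

The maps $x\mapsto(x,w_1(x),\dots,w_k(x))$ with $w_j\in\{u,v\}$ are embeddings into the lexicographic product $B\times F^k$. They agree on $A$ and take $2^k$ values at $b$. This proves $(\dagger)$. ∎

The Corollary follows from Theorem A and these propositions. The classes listed there are commensurable, because any of their members has an extension of size $p^m$ whenever $m$ is sufficiently large and divisible.

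## 3. The lifting theorem

In Sections 3–5, the classes $\mathcal K_i$ and $\mathcal K$ are as in Theorem A, and $M_i$ is the limit of $\mathcal K_i$.

**Lemma 3.1.** *Suppose that $D_i\in\mathcal K_i$, for $1\le i\le n$, all contain a set $X$. Then there are $D\in\mathcal K$ containing $X$ and embeddings $D_i\to D|_i$ that fix $X$ pointwise.*

*Proof.* Extend the $D_i$ to a common cardinality, and identify their universes by bijections fixing $X$. ∎

Fix $B\in\mathcal K$ and a number of colours $r$. Let $Z$ be the least substructure of $B$, and identify $Z|_i$ with a substructure of $M_i$. The elements of $Z$ are values of closed terms, so every embedding of a substructure of $B$ into $B$ fixes $Z$. Here and below, "fixes" means pointwise.

We use the following terminology.

* A *system* is a finite set $X\supseteq Z$ with a family of injections $\beta:B\to X$ fixing $Z$, called *blocks*.
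* A *face* of $X$ is a map $\beta f:A\to X$, where $\beta$ is a block, $A\le B$ and $f\in\operatorname{Emb}(A,B)$.
* A *morphism* $\pi:X\to Y$ is a map fixing $Z$ such that $\pi\beta$ is a block of $Y$ for every block $\beta$ of $X$. It also sends faces to faces.
* An *$i$-realisation* of $X$ is a map $\rho:X\to M_i$ fixing $Z$ such that $\rho\beta$ embeds $B|_i$ for every block $\beta$.
* $X$ is *realisable* if it has an $i$-realisation for every $i$. It is *faithful* if these can be chosen injective.

**Theorem 3.2 (lifting).** *Let $Y$ be a realisable system. There is $D\in\mathcal K$ with $Z\le D$ and the following property. For every $r$-colouring $\chi$ of the embeddings of substructures of $B$ into $D$, there are an $r$-colouring $\chi'$ of the faces of $Y$ and embeddings $b_\beta:B\to D$, one for each block $\beta$ of $Y$, such that*
$$\chi(b_\beta f)=\chi'(\beta f)\qquad\text{for all }A\le B\text{ and }f\in\operatorname{Emb}(A,B).$$

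Two points of a system are *separated* if, for every $i$, some $i$-realisation takes different values on them. A point is *isolated* if it is separated from every other point. Diagonality is used only in the next lemma.

**Lemma 3.3.**

1. *For every $i$, a realisable system has an $i$-realisation that distinguishes all separated pairs. In particular, it is faithful if all its points are isolated.*
2. *A finite union of faithful systems that are pairwise disjoint outside $Z$ is faithful.*

*Proof.* (1) Let $\rho,\rho'$ be $i$-realisations with images in finite $C,C'\le M_i$, and take $\iota:C\times C'\to E$ from diagonality. The map $x\mapsto\iota(\rho(x),\rho'(x))$ is an embedding on every block and on $Z|_i$. Compose it with an embedding $E\to M_i$ chosen so that the composite fixes $Z$. The result is an $i$-realisation that distinguishes every pair distinguished by $\rho$ or by $\rho'$. Repeat this finitely many times.

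(2) Strongly amalgamate, over $Z|_i$, the structures generated by the images of injective $i$-realisations. Then embed the amalgam in $M_i$ over $Z$. ∎

### The Hales–Jewett step

Let $\pi:X\to Y$ be a morphism, with $X$ faithful and $Y$ realisable. Let $\alpha:A\to Y$ be a face. Let $\Sigma$ be the set of faces $s:A\to X$ with $\pi s=\alpha$, and assume $\Sigma\neq\emptyset$.

A *line* is a sequence $\ell\in(\Sigma\cup\{*\})^N$ containing at least one $*$. Write $\ell(s)\in\Sigma^N$ for the result of replacing every $*$ by $s$. By the Hales–Jewett theorem, we can choose $N$ so that every $r$-colouring of $\Sigma^N$ is constant on $\{\ell(s):s\in\Sigma\}$ for some line $\ell$.

Put $Q=\pi^{-1}(\alpha(A))$, and write $\bar q=\alpha^{-1}\pi(q)\in A$ for $q\in Q$. Define
$$W=\{(q_1,\dots,q_N)\in Q^N:\bar q_1=\dots=\bar q_N\},$$
$$X^*=W\sqcup\{(\ell,x):\ell\text{ a line},\ x\in X\setminus Q\}.$$
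Identify $z\in Z$ with $(z,\dots,z)$. For each line $\ell$, define $j_\ell:X\to X^*$ as follows. If $x\notin Q$, put $j_\ell(x)=(\ell,x)$. If $q\in Q$, let $j_\ell(q)\in W$ have coordinates
$$j_\ell(q)_k=\begin{cases}q&\text{if }\ell_k=*,\\ \ell_k(\bar q)&\text{if }\ell_k\in\Sigma.\end{cases}$$
The blocks of $X^*$ are the maps $j_\ell\beta$, where $\ell$ is a line and $\beta$ is a block of $X$. Each $j_\ell$ is then an injective morphism.

Define $\pi^*:X^*\to Y$ by $\pi^*(q_1,\dots,q_N)=\pi(q_1)$ and $\pi^*(\ell,x)=\pi(x)$. Then $\pi^*j_\ell=\pi$. So $\pi^*$ is a morphism, and $X^*$ is realisable.

Regard a word $w\in\Sigma^N$ as the map $A\to W$ given by $a\mapsto(w_1(a),\dots,w_N(a))$. Then
$$j_\ell s=\ell(s)\qquad(s\in\Sigma).\tag{1}$$
Every word has this form, so every word is a face of $X^*$.

**Lemma 3.4.**

1. *Every point of $W$ is isolated in $X^*$.*
2. *If every point of $\alpha(A)$ is isolated in $Y$, then $X^*$ is faithful.*

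*Proof.* Fix $i$. Let $\rho$ be an injective $i$-realisation of $X$, and let $\sigma$ be an $i$-realisation of $Y$ as in Lemma 3.3(1).

(1) For $s\in\Sigma$, both $\rho s$ and $\sigma\alpha$ embed $A|_i$ in $M_i$ and fix $Z$. By homogeneity, there is $h_s\in\operatorname{Aut}(M_i)_{(Z)}$ with $h_s\sigma\alpha=\rho s$. For $k\le N$, define $\rho_k:X^*\to M_i$ by
$$\rho_k(q_1,\dots,q_N)=\rho(q_k),\qquad \rho_k(\ell,x)=\begin{cases}\rho(x)&\text{if }\ell_k=*,\\ h_s\sigma\pi(x)&\text{if }\ell_k=s\in\Sigma.\end{cases}$$
If $\ell_k=*$, then $\rho_kj_\ell=\rho$. If $\ell_k=s$, then $\rho_kj_\ell=h_s\sigma\pi$ on all of $X$, because for $q\in Q$ we have
$$\rho_kj_\ell(q)=\rho s(\bar q)=h_s\sigma\alpha(\bar q)=h_s\sigma\pi(q).$$
In both cases $\rho_kj_\ell$ is an $i$-realisation of $X$. Hence $\rho_k$ is an $i$-realisation of $X^*$.

Two points of $W$ that differ in coordinate $k$ are distinguished by $\rho_k$. Given a point $(\ell,x)$, choose $k$ with $\ell_k=*$. Then $\rho_k(\ell,x)=\rho(x)\notin\rho(Q)$, whereas $\rho_k(W)\subseteq\rho(Q)$. This proves (1). The same $\rho_k$ also distinguishes $(\ell,x)$ from $(\ell,x')$ whenever $x'\ne x$.

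(2) By Lemma 3.3(1), it remains to distinguish $(\ell,x)$ from $(\ell',x')$ when $\ell\ne\ell'$. We have $\pi(x)\notin\alpha(A)$, and the points of $\alpha(A)$ are isolated. So $\sigma\pi(x)$ lies outside the substructure $\sigma\alpha(A)$ of $M_i$. By $(\dagger)$, some automorphism $h$ of $M_i$ fixes $\sigma\alpha(A)$ and satisfies $h\sigma\pi(x)\ne\sigma\pi(x')$.

Put $\tau(\ell,y)=h\sigma\pi(y)$ for all $y\in X\setminus Q$, and put $\tau=\sigma\pi^*$ on the rest of $X^*$. Since $h$ fixes $\sigma\pi(Q)$, we have $\tau j_\ell=h\sigma\pi$. For every other line $m$ we have $\tau j_m=\sigma\pi$. So $\tau$ is an $i$-realisation, and it distinguishes the two points. ∎

### Iteration

A *system over $Y$* is a system equipped with a morphism to $Y$. Let $(X,\pi)$ and $(X',\pi')$ be systems over $Y$, and let $\mathcal A$ be a set of faces of $Y$. Write $X'\Rightarrow_{\mathcal A}X$ if, for every $r$-colouring $\chi$ of the faces of $X'$, there is a morphism $j:X\to X'$ with $\pi'j=\pi$ such that
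$$\chi(js)=\chi(js')\quad\text{for all faces }s,s'\text{ of }X\text{ with }\pi s=\pi s'\in\mathcal A .$$
Call $\mathcal A$ *good* if for every faithful $X$ over $Y$ there is a faithful $X'$ over $Y$ with $X'\Rightarrow_{\mathcal A}X$.

Suppose that $X''\Rightarrow_{\mathcal A'}X'\Rightarrow_{\mathcal A}X$. Given a colouring of the faces of $X''$, take the resulting morphism $X'\to X''$, pull the colouring back to $X'$, and take the resulting morphism $X\to X'$. The composite shows that $X''\Rightarrow_{\mathcal A\cup\mathcal A'}X$. Thus finite unions of good sets are good.

**Lemma 3.5.** *If $Y$ is realisable, then every set of faces of $Y$ is good.*

*Proof.* It suffices to treat a single face $\alpha:A\to Y$. Let $(X,\pi)$ be faithful over $Y$. If $\Sigma=\emptyset$, take $X'=X$. Otherwise construct $X^*$ as above.

*Step 1: all points of $\alpha(A)$ are isolated.* Then $X^*$ is faithful by Lemma 3.4(2). By (1) and the choice of $N$, we have $X^*\Rightarrow_{\{\alpha\}}X$. Consequently, in *any* realisable system, a set of faces whose images consist of isolated points is good.

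*Step 2: the general case.* We apply Step 1 with the realisable system $X^*$ as the base. By Lemma 3.4(1), the set $\Sigma^N$ of faces of $X^*$ is good.

Let $U$ be a union of copies $u_\ell(X)$ of $X$, one for each line $\ell$, pairwise disjoint outside $Z$. It is faithful by Lemma 3.3(2). Define a morphism $p:U\to X^*$ by $pu_\ell=j_\ell$. There is a faithful system $(U',p')$ over $X^*$ with $U'\Rightarrow_{\Sigma^N}U$. We claim that $(U',\pi^*p')$ satisfies $U'\Rightarrow_{\{\alpha\}}X$ over $Y$.

Let $\chi$ colour the faces of $U'$. We obtain a morphism $j:U\to U'$ with $p'j=p$, and a colouring $c$ of $\Sigma^N$, such that $\chi(jt)=c(pt)$ for every face $t$ of $U$ with $pt\in\Sigma^N$. Choose a line $\ell$ on which $c$ is constant. The morphism $ju_\ell:X\to U'$ satisfies
$$\pi^*p'ju_\ell=\pi^*j_\ell=\pi.$$
By (1), $\chi(ju_\ell s)=c(\ell(s))$, which is independent of $s\in\Sigma$. ∎

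*Proof of Theorem 3.2.* Let $X$ be a union of copies $u_\beta(B)$ of $B$, one for each block $\beta$ of $Y$, pairwise disjoint outside $Z$. Its blocks are the maps $u_\beta$. It is faithful by Lemma 3.3(2). Define $\pi:X\to Y$ by $\pi u_\beta=\beta$. Lemma 3.5 gives a faithful $X'$ with $X'\Rightarrow_{\mathcal A}X$, where $\mathcal A$ is the set of all faces of $Y$.

Using injective realisations, regard $X'$ as a subset of some $D_i\in\mathcal K_i$ for each $i$. Lemma 3.1 gives $D\in\mathcal K$ containing $X'$ such that $Z\le D$ and every block of $X'$ is an embedding $B\to D$.

A colouring $\chi$ as in the theorem therefore colours the faces of $X'$. Let $j:X\to X'$ be the resulting morphism. Put $b_\beta=ju_\beta$, and put $\chi'(\pi s)=\chi(js)$ for each face $s$ of $X$. The choice of $j$ makes $\chi'$ well defined. Taking $s=u_\beta f$ gives the required identity. ∎

## 4. Proof of Theorem A

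Let $A,B\in\mathcal K$ and $r$ be given. We may assume that $A\le B$ and that each $t_i=t_{\mathcal K_i}(A|_i)$ is finite. Let $Z$ be as in Section 3, and write $\operatorname{Emb}_Z$ for embeddings that fix $Z$.

The next lemma combines two standard facts, on naming constants [3] and on products; see also [2, 12].

**Lemma 4.1.** *There are finite structures $C_i$ with $Z|_i\le C_i\le M_i$ such that, for every $r$-colouring of $\prod_i\operatorname{Emb}_Z(A|_i,C_i)$, there are $b_i\in\operatorname{Emb}_Z(B|_i,C_i)$ for which at most $\prod_it_i$ colours occur on $\prod_i b_i\circ\operatorname{Emb}_Z(A|_i,B|_i)$.*

*Proof.* First consider one factor. For each embedding $z:Z|_i\to M_i$, choose $g_z\in\operatorname{Aut}(M_i)$ such that $g_zz$ fixes $Z$. Given a colouring $\chi$ of $\operatorname{Emb}_Z(A|_i,M_i)$, colour each $e\in\operatorname{Emb}(A|_i,M_i)$ by $\chi(g_{e\restriction Z}\,e)$. For some embedding $b:B|_i\to M_i$, at most $t_i$ colours occur on $b\circ\operatorname{Emb}(A|_i,B|_i)$. Then $b_i=g_{b\restriction Z}\,b$ works for $\chi$. By compactness, $M_i$ can be replaced by a finite $C_i$.

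For several factors, use induction. Choose $C_2,\dots,C_n$ for $r^{t_1}$ colours, put $R=\prod_{i\ge2}\operatorname{Emb}_Z(A|_i,C_i)$, and choose $C_1$ for $r^{|R|}$ colours. Given $\chi$, choose $b_1$ so that at most $t_1$ functions $\chi(e,\cdot)$ on $R$ occur as $e$ ranges over $b_1\circ\operatorname{Emb}_Z(A|_1,B|_1)$. Colour $R$ by the tuple of values of these functions, and choose $b_2,\dots,b_n$ for that colouring. ∎

Make $Y=C_1\times\dots\times C_n$ into a system, the *product system*, as follows. Identify $Z$ with its diagonal copy, and take as blocks all maps $(b_1,\dots,b_n)$ with $b_i\in\operatorname{Emb}_Z(B|_i,C_i)$. The $i$-th projection is an $i$-realisation, so $Y$ is realisable. Let $D$ be given by Theorem 3.2.

Let $\chi$ be an $r$-colouring of $\operatorname{Emb}(A,D)$, extended arbitrarily to embeddings of the other substructures of $B$. Take $\chi'$ and the embeddings $b_\beta$ from Theorem 3.2.

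The faces of $Y$ with domain $A$ form a subset of $\prod_i\operatorname{Emb}_Z(A|_i,C_i)$. Extend $\chi'$ arbitrarily to this product. Lemma 4.1 gives a block $\beta$ such that $\chi'$ takes at most $\prod_it_i$ values on $\beta\circ\operatorname{Emb}(A,B)$. Hence $\chi$ takes at most $\prod_it_i$ values on $b_\beta\circ\operatorname{Emb}(A,B)$. ∎

## 5. Proof of Theorem B

### The limit

Let $\mathcal K_Z$ consist of the members of $\mathcal K$ whose least substructure is isomorphic to $Z$. To amalgamate $B,B'\in\mathcal K_Z$ over $A=B\cap B'$, strongly amalgamate each pair of reducts and apply Lemma 3.1 to the set $B\cup B'$. Joint embedding is the case $A=Z$. The class is hereditary and has countably many isomorphism types, so it has a locally finite homogeneous limit $M$.

Let $A'$ be a finite substructure of $M|_i$, and let $A'\le C\in\mathcal K_i$. Choose a finite $A\le M$ containing $A'$. Amalgamate $A|_i$ and $C$ over $A'$ to obtain $D_i\ge A|_i$, and put $D_j=A|_j$ for $j\ne i$. Lemma 3.1 gives $D\ge A$ in $\mathcal K_Z$, and $D$ embeds in $M$ over $A$. Thus $C$ embeds in $M|_i$ over $A'$. This extension property shows that $M|_i$ is the limit of $\mathcal K_i$, and we take $M_i=M|_i$.

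### The equivariant map

Let $X$ be a $G$-flow, and fix $x_0\in X$. For each closed entourage $V$ of $X$, choose a symmetric entourage $V'$ with $V'\circ V'\circ V'\subseteq V$. By continuity and compactness, there is a finite $A_V\le M$ such that $(ux,x)\in V'$ for all $u\in G_{(A_V)}$ and $x\in X$.

Partition $X$ into finitely many $V'$-small sets. For each $e\in\operatorname{Emb}(A_V,M)$, choose $g_e\in G$ extending $e$, and let $\chi_V(e)$ be the part containing $g_e^{-1}x_0$. Every extension of $e$ in $G$ has the form $g_eu$ with $u\in G_{(A_V)}$. Therefore, for $g_1,g_2\in G$,
$$\chi_V(g_1{\restriction}A_V)=\chi_V(g_2{\restriction}A_V)\ \Longrightarrow\ (g_1^{-1}x_0,\,g_2^{-1}x_0)\in V.\tag{2}$$

We claim that some map $\psi:H\to X$ satisfies, for all $V$, all $g\in G$ and all $h,h'\in H$,
$$\bigl(h'_i=h_ig\text{ on }A_V\text{ for every }i\bigr)\ \Longrightarrow\ (\psi(h'),\,g^{-1}\psi(h))\in V.\tag{3}$$
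Each instance of (3) defines a closed subset of the compact space $X^H$. So it suffices to satisfy finitely many instances.

Choose a finite $B\le M$ containing all the sets $A_V$ and $gA_V$ that occur in these instances. Choose finite $C_i\le M_i$ containing $h_i(B)$ for every element $h$ of $H$ that occurs. Each such $h$ gives a block $\beta_h=(h_1{\restriction}B,\dots,h_n{\restriction}B)$ of the product system $C_1\times\dots\times C_n$.

Apply Theorem 3.2 to this system, with enough colours to record all the finitely many colourings $\chi_V$ involved, and embed the resulting $D$ in $M$. Extend each embedding $b_{\beta_h}$ to some $\gamma_h\in G$, and put $\psi(h)=\gamma_h^{-1}x_0$. Define $\psi$ arbitrarily elsewhere.

The premise of (3) says that the faces $\beta_{h'}{\restriction}A_V$ and $\beta_h\circ(g{\restriction}A_V)$ coincide. Theorem 3.2 then gives
$$\chi_V(\gamma_{h'}{\restriction}A_V)=\chi_V(\gamma_hg{\restriction}A_V),$$
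and (2) gives the conclusion of (3). This proves the claim.

Put $\varphi(h)=\psi(h^{-1})$. Taking $h'=hg$ in (3), for all $V$, shows that $\psi(hg)=g^{-1}\psi(h)$. Hence $\varphi(gh)=g\varphi(h)$ for $g\in G$. Taking $g=1$ shows that $(\varphi(uh),\varphi(h))\in V$ whenever every coordinate of $u\in H$ fixes $A_V$.

Thus $\varphi$ is right uniformly continuous, and it extends continuously to the greatest ambit of $H$. The extension is $G$-equivariant by density. Since $\mathsf M(H)$ is a subflow of the greatest ambit, restriction gives the required map.

A minimal $G$-subflow of $\mathsf M(H)$ therefore maps onto every minimal $G$-flow, so it is the universal one. Finally, amenability passes to open subgroups and finite products [7]. If every $\operatorname{Aut}(M_i)$ is amenable, then $\mathsf M(H)$ carries an $H$-invariant probability measure. Its push-forward to any $G$-flow is $G$-invariant. ∎

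## 6. Proof of Theorem C

We make partial functions total by letting them return their first argument where they are undefined. We also use Nešetřil's observation that the Ramsey property and joint embedding imply amalgamation [13]; see [9] for a proof allowing functions.

### 6.1 A Ramsey class that cannot be superposed with a linear order

Let $X$ be a finite linear order partitioned into non-empty intervals, called *rows*. A *transversal* is a subset of $X$ containing exactly one element of each row.

A member of $\mathcal H$ has universe $X\sqcup P$, where $P$ is either empty or the set of all transversals. Its relations are a predicate for $X$, the order on $X$, and the relation of lying in the same row. For $p,q\in P$ and $x\in X$, its partial functions give:

* the element of $p$ in the row of $x$;
* the transversal obtained from $p$ by replacing that element by $x$;
* $\min(p\setminus q)$;
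* $\min\{y\in p\setminus q:y>x\}$.

Consider a substructure $X_0\sqcup P_0$ with $P_0\ne\emptyset$. By the first function, its transversals pass through $X_0$ in every row that meets $X_0$. By the last two functions, they all agree on the other rows. By the second function, every transversal of $X_0$ occurs as a trace.

It follows that $\mathcal H$ is hereditary, and that an embedding $X\sqcup P\to X'\sqcup P'$ is given by exactly the following data:

* an embedding $e:X\to X'$ of ordered equivalence relations;
* if $P\ne\emptyset$ (which requires $P'\ne\emptyset$), a set $T$ consisting of one element from each row missed by $e(X)$.

A transversal $p$ is sent to $e(p)\cup T$. Joint embedding follows by concatenating rows.

**The Ramsey property.** Fix $A,B\in\mathcal H$ and $r$. Let $C$ have $N$ rows of size $m$ and all transversals, where $N$ is large and $m$ is large in terms of $N$. An embedding $A\to C$ is specified by the set $I$ of rows met by $e$, together with a subset of each row, namely its intersection with the image of $e$ or with $T$. The sizes of these subsets depend only on $I$.

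Given a colouring, apply the finite product Ramsey theorem once for each $I$. This shrinks each row to $|B|+1$ elements so that, for embeddings whose data use only the remaining elements, the colour depends only on $I$. Ramsey's theorem then gives a set $J$ of as many rows as $B$ has, such that all relevant $I\subseteq J$ have the same colour. Embed $B$ in the rows $J$, using only remaining elements for both $e$ and $T$. This copy is monochromatic.

**Strong amalgamation.** We verify $(\dagger)$. Let $A\le B$ and $b\in B\setminus A$. Let $T$ be the set attached to the inclusion $A\to B$, with $T=\emptyset$ if $P_A=\emptyset$. In each of the following cases we obtain $k$ embeddings of $B$ that agree on $A$ and differ at $b$.

* Suppose $b$ is an element $x\in X_B\setminus(X_A\cup T)$, or a transversal containing such an $x$. Replace $x$ by $k$ consecutive copies in its row, and send $x$ to any one of them.
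* Suppose $b\in T$. Replace the row of $b$ by $k$ consecutive copies. Send that row to any one copy, and complete transversals by the copies of $b$ in the others.
* Otherwise $b$ is a transversal contained in $X_A\cup T$. Since $b\notin A$, we have $P_A=\emptyset$. Add a new row of size $k$, and complete transversals by any one of its elements.

**Infinite degree in $\mathcal H\wedge\mathcal{LO}$.** Write $\prec$ for the new order. Let $A$ consist of one element $x\in X$ and its transversal $p$, with $x\prec p$. Let $B$ have rows $\{x\},\{a_1,b_1\},\dots,\{a_k,b_k\}$ and all transversals. Choose $\prec$ on $B$ so that $a_j\prec x\prec b_j$ for all $j$, and so that $x$ precedes every transversal. Then $\{x,p\}$ is a copy of $A$ for every transversal $p$ of $B$.

In any $C\in\mathcal H\wedge\mathcal{LO}$, colour a copy $\{x',p'\}$ of $A$ by
$$|\{y\in p':y\prec x'\}|\pmod{k+1}.$$
(Counting colourings are also used in [4], for different classes.) An embedding $B\to C$ sends $p$ to $e(p)\cup T$, with $T$ independent of $p$. So the colour of the image of $\{x,p\}$ is a constant plus $|p\cap\{a_1,\dots,a_k\}|$. All $k+1$ colours therefore occur in every copy of $B$. As $k$ is arbitrary, $A$ has infinite degree. This proves part (1).

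### 6.2 An $\omega$-categorical counterexample

Let $\mathcal T$ be the age of $(\omega^{<\omega},\sqcap,<_{\rm lex})$, where $u\sqcap v$ is the longest common prefix. This class of finite ordered trees is Ramsey; see Scow [17]. Hence it is a Fraïssé class.

To verify $(\dagger)$, let $A\le B$ and $b\in B\setminus A$. Insert a chain of $k$ new nodes immediately below $b$. The set $\langle A,b\rangle\setminus\{b\}$ consists of $A$ and some nodes strictly below $b$, and it is closed under meets. Fixing this set and sending $b$ to any of the new nodes gives an embedding. So $\mathcal T$ has strong amalgamation.

Let $\mathcal P$ consist of the structures $V\sqcup\binom V2$, where $V$ is a finite linear order. The language has a predicate for $V$, the order on $V$, the function $(u,v)\mapsto\{u,v\}$, and the functions $\min$ and $\max$ on $\binom V2$. Embeddings correspond exactly to order embeddings of the vertex sets. Thus $\mathcal P$ is a strong amalgamation class, and it is Ramsey by Ramsey's theorem.

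To see that $\mathcal P$ is diagonal, order $V\times V'$ lexicographically. Send a pair of vertices $(v,v')$ to itself, and send $(\{u<v\},\{u'<v'\})$ to $\{(u,u'),(v,v')\}$. The mixed pairs lie on no diagonal, and can be sent injectively to additional vertices.

Both classes are uniformly locally finite in finite languages, so their limits are $\omega$-categorical. They are commensurable because trees can be enlarged one node at a time.

For $C\in\mathcal T\wedge\mathcal P$, define a graph $\Gamma(C)$ on its vertex set $V$. Distinct vertices $u,v$ are adjacent if $u\sqcap v$ is the element $\{u,v\}$ of $C$. Adjacent vertices are incomparable in the tree, and embeddings preserve adjacency.

We claim that $\Gamma(C)$ is a forest. Suppose it contains a cycle, and let $w$ be the meet of the vertices of that cycle. Adjacent vertices are incomparable, so $w$ is not on the cycle. The cycle therefore meets at least two branches above $w$, and at least two of its edges pass between different branches. Both edges are then equal to $w$ as elements of $C$, a contradiction.

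Fix $k\ge1$. Root each component of $\Gamma(C)$, and colour each vertex by its distance from the root modulo $k$. Along a path, this distance first decreases and then increases in steps of one. So every path on $2k$ vertices receives all $k$ colours.

There is $B\in\mathcal T\wedge\mathcal P$ such that $\Gamma(B)$ contains a path $v_1,\dots,v_{2k}$. Take $V=\{v_1,\dots,v_{2k}\}$, place $v_j$ at the node $0^j1$, and place $\{v_j,v_{j+1}\}$ at $0^j$. Place the remaining pairs at distinct nodes $(0,m)$ with $m\ge2$. This set of nodes is closed under meets.

Every copy of $B$ in any $C$ thus receives all $k$ colours on its vertices. Since $k$ is arbitrary, the one-vertex structure has infinite Ramsey degree. This proves part (2). ∎

The limit of $\mathcal H$ is not $\omega$-categorical, and $\mathcal P$ is not relational. We leave open whether diagonality can be omitted when one factor has an $\omega$-categorical limit and the other is relational.
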